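\documentclass[12pt]{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Per}{\mathcal{P}}
\newcommand{\Can}{\mathrm{Can}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Central extensions of free Burnside groups\\ of all large exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $m>1$, and suppose that $n$ has an odd divisor $\ge557$ or that $n\ge2^{48}$. It is proved that every countable abelian group $\D$ is the subgroup generated by the $n$-th powers in some $m$-generated group $A$ with the identity $[x^n,y]=1$ and with $A/\D\simeq B(m,n)$. The centre of $A$ is $\D\times Z(B(m,n))$. It equals $\D$ for all odd $n\ge557$ and for all $n\ge2^{48}$ divisible by $2^9$. Adian and Atabekyan obtained such extensions for odd $n\ge665$. We also compute the Schur multiplier of $B(m,n)$. For odd $n\ge557$ it is free abelian of countable rank. For $n\ge2^{48}$ divisible by $2^9$ it is the direct sum of such a group and an infinite elementary abelian $2$-group.
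\end{abstract}

\section{Introduction}

Throughout the paper $F$ is the free group on $a_1,\dots,a_m$, where $m>1$. For a group $G$ we denote by $G^n$ the subgroup generated by all $n$-th powers and by $Z(G)$ the centre. Thus $B(m,n)=F/F^n$ is the free Burnside group, and $F/[F,F^n]$ is the free group of rank $m$ in the variety with the identity $[x^n,y]=1$. Here $[x,y]=xyx^{-1}y^{-1}$. The direct sum of countably infinitely many copies of an abelian group $C$ is denoted by $C^{(\omega)}$.

For odd $n\ge665$, S.\,I.~Adian \cite[Ch.~VII]{Ad} constructed a torsion-free central extension of $B(m,n)$ by $\Z$. I.\,S.~Ashmanov and A.\,Yu.~Olshanskii \cite{AO} studied the abelian and central extensions of $B(m,n)$ for odd $n>10^{10}$ and showed that $F^n/[F,F^n]\simeq\Z^{(\omega)}$ (see also \cite[\S31]{Ol}). Adian and V.\,S.~Atabekyan \cite[Theorem~1]{AA} proved that for odd $n\ge665$ and any countable abelian group $\D$ there is an $m$-generated group $A$ with $Z(A)=A^n\simeq\D$ and $A/A^n\simeq B(m,n)$.

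The group $B(m,n)$ is also infinite for large even $n$, by the theorems of S.\,V.~Ivanov \cite{Iv} and I.\,G.~Lysenok \cite{Ly}, and for odd $n\ge557$, by a theorem of A.~Atkarskaya, E.~Rips and K.~Tent \cite{ART}. For even exponents the closest earlier result on central extensions known to us is that of A.~Minasyan, Olshanskii and D.~Sonkin \cite[\S4]{MOS}. They treat quotients of hyperbolic groups and attribute the free case to Olshanskii. Their result says that the defining relators form a basis of $F^n/[F,F^n]$ \emph{modulo~$2$}, which gives extensions by elementary abelian $2$-groups. We shall see that over $\Z$ these relators are dependent. So their values in $\D$ cannot be prescribed freely, as they are in \cite{AA}.

Our main theorem covers all but finitely many exponents.

\begin{theorem}\label{t1}
Let $m>1$, and suppose that $n$ has an odd divisor $\ge557$ or that $n\ge2^{48}$. For every at most countable abelian group $\D$ there is an $m$-generated group $A_\D$ containing $\D$ such that:

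1. The identity $[x^n,y]=1$ holds in $A_\D$.

2. $(A_\D)^n=\D$.

3. $A_\D/\D\simeq B(m,n)$.

4. The centre of $A_\D$ is the direct product of $\D$ and a copy of $Z(B(m,n))$. It coincides with $\D$ if $n$ is odd, and also if $n\ge2^{48}$ and $2^9\mid n$.

If $\D$ is non-trivial, there are continuum many pairwise non-isomorphic groups with these properties.
\end{theorem}

\textbf{Remark 1.} The number $557$ enters only through the properties (C1)--(C5) of Section~2. They follow from the induction hypotheses of \cite{ART}, which involve a nesting constant $\tau$, and our argument requires only $\tau\ge5$ and $n\ge24(\tau+1)$. The construction of \cite{ART} has recently been extended to odd $n\ge491$ by E.~Judin and S.~Rocca \cite{JR}. M.~Matveeva and A.~Miasnikov \cite{MM} have outlined its extension, with $\tau=11$ and $\tau=10$, to odd $n\ge333$. We do not rely on these papers. But $24\cdot12<333$, so if (C1)--(C5) are granted in their range, then $557$ may be replaced by $333$ in all our statements.

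\textbf{Remark 2.} One would like to have items 1--3, together with $Z(A_\D)=\D$, whenever $B(m,n)$ is infinite. (If $B(m,n)$ is finite, then $\D$ has to be finitely generated.) We fall short of this in two respects. First, the finitely many $n<2^{48}$ with odd part less than $557$ are not covered, although some of them lie in Lysenok's range $n\ge8000$. Second, for the even exponents not listed in item~4 we do not decide whether $Z(B(m,n))=1$, which is necessary already for trivial $\D$. This equality was announced in \cite{Iv92} for all $n\ge2^{48}$, but the full proof \cite{Iv} assumes that $n$ is odd or divisible by $2^9$. See also Remark~3 in Section~6.

\medskip
Theorem~\ref{t1} will be deduced from the following two theorems.

\begin{theorem}\label{t2}
Let $m>1$, let $n\ge557$ be odd, and put $B=B(m,n)$. There are an infinite set $\E\subset F$ and an isomorphism of $B$-modules
\begin{equation}\label{relmod}
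F^n/[F^n,F^n]\simeq\bigoplus_{A\in\E}\Z[B/\langle A\rangle]
\end{equation}
which sends $A^n$ to the coset $\langle A\rangle$. In particular, $F^n/[F,F^n]$ is free abelian with basis $\{A^n\mid A\in\E\}$. Every element of $B$ is conjugate to a power of a word from $\E$, and $Z(B)=1$.
\end{theorem}

\begin{theorem}\label{t3}
Let $m>1$, $n\ge2^{48}$ and $2^9\mid n$. Then
$$F^n/[F,F^n]\simeq\Z^{(\omega)}\oplus(\Z/2\Z)^{(\omega)}.$$
\end{theorem}

An explicit basis of this group is given in Lemma~\ref{basis}.

\begin{corollary}\label{c1}
The Schur multiplier of $B(m,n)$, $m>1$, is isomorphic to $\Z^{(\omega)}$ for odd $n\ge557$, and to $\Z^{(\omega)}\oplus(\Z/2\Z)^{(\omega)}$ for $n\ge2^{48}$ divisible by $2^9$.
\end{corollary}

\begin{proof}
By Hopf's formula the multiplier is the kernel of the map $F^n/[F,F^n]\to F/[F,F]\simeq\Z^m$. This kernel contains the torsion subgroup and meets the free summand in a free abelian group of infinite rank.
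\end{proof}

So the description of the multiplier given in \cite{AO,AA} is false for these even exponents, although the embedding theorem remains true. The next corollary extends Adian's solution of Kontorovich's problem to smaller exponents.

\begin{corollary}\label{c2}
For odd $n\ge557$ the group $F/[F,F^n]$ is torsion-free. It has a non-abelian torsion-free quotient in which any two non-trivial subgroups have infinite intersection.
\end{corollary}

\begin{proof}
Let $\chi\colon F^n/[F,F^n]\to\Z$ send every $A^n$, $A\in\E$, to $1$. An element outside the free abelian group $F^n/[F,F^n]$ is conjugate to $A^jc$, where $A\in\E$, $0<j<n$ and $c\in F^n/[F,F^n]$. On its $n$-th power $\chi$ takes the value $j+n\chi(c)\ne0$. Hence both $F/[F,F^n]$ and its quotient by $\ker\chi$ are torsion-free. The latter is an extension of $B(m,n)$ by a central subgroup $\Z$, which meets every non-trivial subgroup non-trivially.
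\end{proof}

The proof in \cite{AA} repeats the Novikov--Adian induction with central factors attached to the words. We use only the conclusions of the inductions in \cite{ART} and \cite{Iv}. In Sections~2 and~3 we prove, for odd $n$, a statement in the spirit of the Cohen--Lyndon theorem \cite{CL}. Its proof is a combinatorial version, with small explicit constants, of the windmill argument of F.~Dahmani, V.~Guirardel and D.~Osin \cite{DGO}. Theorem~\ref{t2} follows in Section~4. In Section~5 we prove Theorem~\ref{t3} by refining the count of cells modulo~$2$ in \cite{MOS} to a count with values in a module. Theorem~\ref{t1} is proved in Section~6.

\section{Canonical paths and periodic lines}

In Sections 2--4 the exponent $n\ge557$ is odd and $t=\tau+1=16$. Thus
\begin{equation}\label{ineq}
n\ge24t.
\end{equation}
In \cite{ART} sets of relators $\mathrm{Rel}_\alpha=\{A^n\mid A\in\Per_\alpha\}$, $\alpha\ge1$, and sets $\Can_\alpha$, $\alpha\ge0$, of reduced words are constructed. The words in $\Can_\alpha$ are called canonical. Let $N_\alpha$ be the normal closure of $\mathrm{Rel}_1\cup\dots\cup\mathrm{Rel}_\alpha$ in $F$, and let $N_0=1$. We use the following facts, where IH refers to the list of induction hypotheses in \cite[\S3]{ART}.

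\begin{itemize}
\item[(C1)] The sets $\Per_\alpha$ are pairwise disjoint and closed under inversion and cyclic shifts. They consist of cyclically reduced words which are not proper powers, and $\bigcup N_\alpha=F^n$ (IH~3 and \cite[\S8]{ART}).

\item[(C2)] If $A,C\in\Per_\alpha$ and $A^t$ is a prefix of a positive power of $C$, then $A\equiv C$ (IH~5).

\item[(C3)] $\Can_\alpha$ contains exactly one word from each coset of $N_\alpha$ and is closed under inversion. It contains every reduced word which has no subword $A^t$ with $A\in\Per_1\cup\dots\cup\Per_\alpha$ (IH~1, 4, 6--8).

\item[(C4)] For $U,V\in\Can_{\alpha-1}$ there are decompositions $U\equiv U'D_1Y$, $V\equiv Y^{-1}D_2V'$ and a word $D_3$ such that $U'D_3V'$ is the word of $\Can_{\alpha-1}$ in the coset $UVN_{\alpha-1}$, and no $D_i$ has a subword $A^t$ with $A\in\Per_\alpha$ (IH~10).\footnote{The sides of a canonical triangle of rank $\alpha-1$ contain no $\tau$-th powers of periods of rank $\ge\alpha$. The index in the wording of the definition in \cite{ART} is shifted by one; this is the meaning used there and in \cite{MM}.}

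\item[(C5)] For $A\in\Per_\alpha$ the word $A^t$ occurs in some word of $\Can_{\alpha-1}$. If $UA^tV\in\Can_{\alpha-1}$, then $UA^jV\in\Can_{\alpha-1}$ for all $j\ge t$ (the definition of $\mathrm{Rel}_\alpha$ and IH~11).
\end{itemize}

Choose a set $\E_\alpha$ of representatives of $\Per_\alpha$ up to inversion and cyclic shifts, and put $\E=\bigcup\E_\alpha$.

Fix $\alpha\ge1$ and put $G=F/N_{\alpha-1}$. In this section and the next, for $x,y\in G$ we denote by $[x,y]$ the path from $x$ to $y$ in the Cayley graph of $G$ whose label belongs to $\Can_{\alpha-1}$. These paths are permuted by left translations, $[y,x]$ is the inverse of $[x,y]$, and $[x,x]$ has no edges.

A \emph{line} is a pair $\ell=(A,g\langle A\rangle)$ with $A\in\E_\alpha$ and $g\in G$. We view it as the bi-infinite path through the vertices $gA^j$, $j\in\Z$, which reads $A$ between consecutive ones. The group $G$ acts on the set of lines, and $\rho_\ell=gA^ng^{-1}$ shifts $\ell$ along itself by $n$ periods. An \emph{$\ell$-segment} is a finite subpath of $\ell$ or of its inverse. Its \emph{measure} is its length divided by $|A|$. An \emph{$\ell$-window} is an $\ell$-segment of measure $t$.

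\begin{lemma}\label{window}
If $\ell'\ne\ell$, then an $\ell$-window is not an $\ell'$-segment.
\end{lemma}

\begin{proof}
Let $A,A'$ be the periods of $\ell,\ell'$. The label of an $\ell$-window is $C^t$ for a cyclic shift $C$ of $A^{\pm1}$. If the window is an $\ell'$-segment, then $C^t$ is a prefix of a power of the corresponding cyclic shift $C'$ of $(A')^{\pm1}$. By (C2) we have $C\equiv C'$, so $A\equiv A'$. The word $A$ is not a proper power and is not conjugate to $A^{-1}$ in $F$. Hence the signs and the shifts agree as well, and the initial vertex of the window determines the same coset of $\langle A\rangle$ for both lines.
\end{proof}

For a path $p$ let $\mu_\ell(p)$ be the maximum of $t$ and the measures of all $\ell$-segments which are subpaths of $p$. Clearly $\mu_\ell(pq)\le\mu_\ell(p)+\mu_\ell(q)$. For a non-empty set $X\subset G$ put
$$\mu_\ell(X)=\sup\{\mu_\ell([x,y])\mid x,y\in X\}.$$
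We say that $\ell$ \emph{touches} $X$ if some path $[x,y]$ with $x,y\in X$ contains an $\ell$-window. If $\ell$ does not touch $X$, then $\mu_\ell(X)=t$.

By (C4), for any $x,y,z\in G$ we have
\begin{equation}\label{tri}
[x,y]=p\,d_1\lambda,\qquad[y,z]=\lambda^{-1}d_2\,q,\qquad[x,z]=p\,d_3\,q,
\end{equation}
where the paths $d_i$ contain no windows. We call $\lambda$ the \emph{leg} of the triangle $(x,y,z)$. It follows that
\begin{equation}\label{triineq}
\mu_\ell([x,z])\le\mu_\ell([x,y])+\mu_\ell([y,z])+t.
\end{equation}

\begin{lemma}\label{survive}
In \eqref{tri}, suppose that $\mu_\ell(\lambda)\le c$ for an integer $c$, and let $\sigma$ be an $\ell$-segment of measure greater than $c+t$. If $\sigma$ lies in $[x,y]$, then $p$ contains all of $\sigma$ except possibly its last $c+t$ periods. If $\sigma$ lies in $[y,z]$, then $q$ contains all of $\sigma$ except possibly its first $c+t$ periods.
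\end{lemma}

\begin{proof}
In the first case the terminal subpath $\lambda$ of $[x,y]$ cannot begin before the last $c$ periods of $\sigma$. Then $d_1$ cannot begin before the last $c+t$ periods, since it contains no window. The second case is symmetric.
\end{proof}

\begin{lemma}\label{bridge}
Suppose that $\ell$ touches $X$, and let $X'=\rho_\ell^kX$, where $k\ne0$. Then there are $x\in X$ and $y\in X'$ such that $[x,y]=u\sigma v$, where $\sigma$ is an $\ell$-segment of measure at least $25t$ and
$$\mu_{\ell'}(u\sigma)\le\mu_{\ell'}(X),\qquad\mu_{\ell'}(\sigma v)\le\mu_{\ell'}(X')\qquad\text{for all }\ell'\ne\ell.$$
\end{lemma}

\begin{proof}
Take $x,z\in X$ with $[x,z]=u\omega v_0$, where $\omega$ is an $\ell$-window. Interchanging $x$ and $z$ if necessary, we may assume that $\omega$ runs in the direction in which $\rho_\ell^k$ shifts $\ell$. Replace the label $C^t$ of $\omega$ by $C^{t+|k|n}$. By (C5) we obtain the path $[x,y]=u\sigma v$, where $y=\rho_\ell^kz$ and $v=\rho_\ell^kv_0$. The $\ell$-segment $\sigma$ begins with $\omega$, ends with $\rho_\ell^k\omega$, and has measure $t+|k|n\ge25t$ by \eqref{ineq}.

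By Lemma~\ref{window} an $\ell'$-segment of $u\sigma$ does not contain $\omega$. So it lies in $u\omega$, which is a subpath of $[x,z]$, or in $\sigma$. In the latter case its measure is less than $t$, again by Lemma~\ref{window}. This gives the first inequality. The second is obtained in the same way from the path $\rho_\ell^k[x,z]$.
\end{proof}

\begin{lemma}\label{chain}
Let $s\ge1$, let $X_0,\dots,X_s\subset G$, and let $\ell_1,\dots,\ell_s$ be lines with $\ell_i\ne\ell_{i+1}$. Suppose that for $1\le i\le s$ the line $\ell_i$ touches $X_{i-1}$, that $\mu_{\ell_i}(X_{i-1})\le5t$, and that $X_i=\rho_{\ell_i}^{k_i}X_{i-1}$ with $k_i\ne0$. Call a line \emph{remote} if it touches none of the sets $X_i$. Then for any $x\in X_0$ and $y\in X_s$ we have $x\ne y$, and $\mu_\ell([x,y])\le5t$ for every remote line $\ell$.
\end{lemma}

\begin{proof}
Note that $\mu_{\ell_i}(X_i)=\mu_{\ell_i}(X_{i-1})\le5t$ and that no $\ell_i$ is remote. Lemma~\ref{bridge} gives paths $[x_i,y_i]=u_i\sigma_iv_i$ with $x_i\in X_{i-1}$ and $y_i\in X_i$. Put $x_{s+1}=y$. Let $\sigma_i'$ consist of the last $13t$ periods of $\sigma_i$. Let $\sigma_i''$ and $\omega_i$ consist of the first $7t$ and the first $t$ periods of $\sigma_i'$, respectively. We prove by induction that there are paths $b_i,w_i$ such that
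\begin{align}
[x,y_i]&=b_i\sigma_i'v_i,&\mu_\ell(b_i\sigma_i')&\le5t\quad\text{for remote }\ell,\label{P}\\
[x,x_{i+1}]&=b_i\sigma_i''w_i,&\mu_\ell(\sigma_i''w_i)&\le2\mu_\ell(X_i)+t\quad\text{for }\ell\ne\ell_i.\label{Q}
\end{align}

\emph{Proof of \eqref{P} for $i=1$.} The leg $\lambda$ of the triangle $(x,x_1,y_1)$ lies in $[x,x_1]$, so $\mu_{\ell_1}(\lambda)\le5t$. By Lemma~\ref{survive} we have $[x,y_1]=b_1\sigma_1'v_1$. Here $b_1\sigma_1'$ is the product of a subpath of $[x,x_1]$, a path without windows, and a subpath of $u_1\sigma_1$. Hence $\mu_\ell(b_1\sigma_1')\le3t$ for remote $\ell$.

\emph{\eqref{P} implies \eqref{Q}.} The leg $\lambda$ of the triangle $(x,y_i,x_{i+1})$ satisfies $\mu_{\ell_i}(\lambda)\le5t$, because $y_i,x_{i+1}\in X_i$. Lemma~\ref{survive}, applied to $\sigma_i'$, gives $[x,x_{i+1}]=b_i\sigma_i''w_i$. Here $\sigma_i''w_i$ is the product of a subpath of $\sigma_iv_i$, a path without windows, and a subpath of $[y_i,x_{i+1}]$. This gives the bound in \eqref{Q}.

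\emph{\eqref{Q} for $i<s$ implies \eqref{P} for $i+1$.} Let $\lambda$ be the leg of the triangle $(x,x_{i+1},y_{i+1})$. Let $\lambda_0$ be the longest terminal subpath of $\lambda$ whose length exceeds neither $|\sigma_i''w_i|$ nor $|u_{i+1}\sigma_{i+1}|$. It is a terminal subpath of both $\sigma_i''w_i$ and $(u_{i+1}\sigma_{i+1})^{-1}$. Since $\ell_i\ne\ell_{i+1}$, Lemma~\ref{bridge} and \eqref{Q} give
$$\mu_{\ell_i}(\lambda_0)\le\mu_{\ell_i}(X_i)\le5t,\qquad
\mu_{\ell_{i+1}}(\lambda_0)\le2\mu_{\ell_{i+1}}(X_i)+t\le11t.$$
The measures of $\sigma_i''$ and $\sigma_{i+1}$ exceed these bounds. So $\lambda_0$ is shorter than both $\sigma_i''w_i$ and $u_{i+1}\sigma_{i+1}$, and therefore $\lambda_0=\lambda$.

By Lemma~\ref{survive}, at most $6t$ periods of $\sigma_i''$ and at most $12t$ periods of $\sigma_{i+1}$ are lost in passing to $[x,y_{i+1}]$. Thus $[x,y_{i+1}]=b_{i+1}\sigma_{i+1}'v_{i+1}$ and $b_{i+1}\sigma_{i+1}'=b_iw$, where $w$ is the product of an initial subpath of $\sigma_i''w_i$ containing $\omega_i$, a path without windows, and a subpath of $u_{i+1}\sigma_{i+1}$. For remote $\ell$ we get $\mu_\ell(w)\le3t+t+t$. An $\ell$-segment of $b_iw$ cannot contain $\omega_i$, so it lies in $b_i\omega_i$ or in $w$. In both cases its measure is at most $5t$. The induction is complete.

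Finally, by \eqref{Q} the path $[x,y]=b_s\sigma_s''w_s$ has edges, so $x\ne y$. For remote $\ell$ any $\ell$-segment of this path lies in $b_s\omega_s$ or in $\sigma_s''w_s$, and so has measure at most $5t$.
\end{proof}

\section{Auxiliary group $\Gamma_\alpha$}

Let $\Gamma_\alpha$ be the group with one generator $r_\ell$ for each line $\ell$ and with the defining relations
\begin{equation}\label{gamma}
r_\ell\,r_{\ell'}\,r_\ell^{-1}=r_{\rho_\ell\ell'}.
\end{equation}
The map $r_\ell\mapsto\rho_\ell$ defines a homomorphism $\Gamma_\alpha\to G$ with image $N_\alpha/N_{\alpha-1}$. Through it $\Gamma_\alpha$ acts on $G$ by left multiplication and on the set of lines, and $hr_\ell h^{-1}=r_{h\ell}$ for all $h\in\Gamma_\alpha$.

\begin{lemma}\label{inj}
The homomorphism $\Gamma_\alpha\to N_\alpha/N_{\alpha-1}$ is an isomorphism.
\end{lemma}

\begin{proof}
For a set $W$ of lines put $\Gamma(W)=\langle r_\ell\mid\ell\in W\rangle\le\Gamma_\alpha$. Call a pair $(X,W)$, where $\emptyset\ne X\subset G$, a \emph{windmill} if

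(a) $X$ and $W$ are invariant under $\Gamma(W)$;

(b) $\Gamma(W)\to G$ is injective;

(c) $\mu_\ell(X)\le5t$ for all $\ell\notin W$.

\noindent The pair $(\{1\},\emptyset)$ is a windmill, and the union of a chain of windmills is a windmill. So there is a maximal windmill $(X,W)$. It suffices to show that $W$ contains every line.

Let $S$ be the set of lines outside $W$ which touch $X$. Put $H=\Gamma(W\cup S)$, $X'=HX$ and $W'=H(W\cup S)$. We claim that $(X',W')$ is a windmill. Since $\Gamma(W')=H$, condition (a) holds. The set $S$ is $\Gamma(W)$-invariant, so every $h\in H$ can be written as
$$h=r_{l_1}^{k_1}\cdots r_{l_s}^{k_s}\,w,\qquad s\ge0,\quad l_i\in S,\quad l_i\ne l_{i+1},\quad k_i\ne0,\quad w\in\Gamma(W).$$
Put $h_i=r_{l_1}^{k_1}\cdots r_{l_i}^{k_i}$, $X_i=h_iX$ and $\ell_i=h_{i-1}l_i=h_il_i$. Then $X_0=X$, $X_s=hX$, $X_i=\rho_{\ell_i}^{k_i}X_{i-1}$ and $\ell_i\ne\ell_{i+1}$. If $s\ge1$, these data satisfy the hypotheses of Lemma~\ref{chain}, by (c) and the definition of $S$. In this case $X\cap hX=\emptyset$, so the image of $h$ in $G$ is non-trivial. Hence the kernel of $H\to G$ lies in $\Gamma(W)$ and is trivial. This proves (b).

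A line $\ell\notin W'$ touches no $H$-translate of $X$. Therefore $\mu_\ell([x,y])\le5t$ for $x\in X$ and $y\in hX$: this is clear if $s=0$, and follows from Lemma~\ref{chain} if $s\ge1$. As $W'$ is $H$-invariant, (c) follows. The claim is proved, and maximality gives $S=\emptyset$.

Thus $\mu_\ell(X)=t$ for all $\ell\notin W$. Let $X^+$ be the set of vertices at distance at most $1$ from $X$. Words of length at most $1$ are canonical by (C3). Applying \eqref{triineq} twice, we get $\mu_\ell(X^+)\le5t$ for $\ell\notin W$. So $(X^+,W)$ is a windmill, whence $X=X^+$ and $X=G$. By (C5) every line touches $G$. Since $S=\emptyset$, every line belongs to $W$.
\end{proof}

\section{The proof of Theorem \ref{t2}}

We show by induction on $\alpha$ that $N_\alpha/[N_\alpha,N_\alpha]$ is free abelian with basis
\begin{equation}\label{bas}
gA^ng^{-1},\qquad A\in\E_1\cup\dots\cup\E_\alpha,\quad g\in F/N_\alpha\langle A\rangle.
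\end{equation}
For $\alpha=0$ there is nothing to prove. For $\alpha\ge1$ consider the group $H=N_\alpha/[N_\alpha,N_{\alpha-1}]$ and its central subgroup $C=N_{\alpha-1}/[N_\alpha,N_{\alpha-1}]$. For a line $\ell=(A,g\langle A\rangle)$ the element $\tilde gA^n\tilde g^{-1}\in H$ does not depend on the choice of a word $\tilde g$ representing an element of the coset $g\langle A\rangle$. These elements satisfy the relations \eqref{gamma}. By Lemma~\ref{inj} they define a homomorphic section of $H\to H/C$. Hence $H=C\times\Gamma_\alpha$ and
$$N_\alpha/[N_\alpha,N_\alpha]=C\oplus\Gamma_\alpha/[\Gamma_\alpha,\Gamma_\alpha].$$
The group $C$ is obtained from $N_{\alpha-1}/[N_{\alpha-1},N_{\alpha-1}]$ by identifying the basis elements in each $N_\alpha$-orbit. By \eqref{gamma} the second summand is free abelian on the $N_\alpha$-orbits of lines. Together these two bases give \eqref{bas}.

Passing to the direct limit and using (C1), we obtain \eqref{relmod}. Factoring out the action of $F$, we obtain the stated basis of $F^n/[F,F^n]$.

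Suppose that $\E$ is finite, and let $L$ be the maximal length of its words. By Thue's theorem there is a cube-free positive word $Y$ in $a_1,a_2$ of length at least $tL$. A subword of $Y^n$ of length at most $tL$ is a product of at most two subwords of $Y$. As $t\ge6$, such a subword is not a $t$-th power. By (C3) the non-empty word $Y^n$ belongs to every $\Can_\alpha$, and hence to no $N_\alpha$. This contradicts (C1). So $\E$ is infinite.

For the last assertions we use an argument going back to Serre (see \cite{Hu}). Put $\Omega=\bigsqcup_{A\in\E}B/\langle A\rangle$. By \eqref{relmod} the chain complex of the Cayley graph of $B$ gives an exact sequence
$$0\to\Z[\Omega]\to(\Z B)^m\to\Z B\to\Z\to0.$$
Let $P\le B$ have prime order $p$. The two middle terms are free $\Z P$-modules, so in Tate cohomology $\hat H^0(P,\Z[\Omega])\simeq\hat H^{-2}(P,\Z)\simeq\Z/p\Z$. The left-hand side is the direct sum of copies of $\Z/p\Z$, one for each fixed point of $P$ in $\Omega$. Hence $P$ has exactly one fixed point. The centralizer of $P$ also fixes this point, and so is conjugate into some $\langle A\rangle$, $A\in\E$. Every non-trivial element of $B$ centralizes a subgroup of prime order, and is therefore conjugate to a power of a word from $\E$. Since $B$ is not cyclic, its centre is trivial. Theorem~\ref{t2} is proved.

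\section{The proof of Theorem \ref{t3}}

In this section $n\ge2^{48}$, $2^9\mid n$, $N=F^n$ and $B=B(m,n)$. We use Ivanov's presentation of $B$. Put $N_0=1$. The \emph{period} $A_i$ is the first word, in a fixed order compatible with length, which has infinite order in $B(i-1)=F/N_{i-1}$. The subgroup $N_i$ is now the normal closure of $A_1^n,\dots,A_i^n$. We need the following results of \cite{Iv}; see Theorems A--C and Lemmas 6.2, 18.5 and 19.2 there, and the summary in \cite[\S4]{MOS}.

\begin{itemize}
\item[(I1)] $N=\bigcup N_i$, every $B(i)$ is hyperbolic, and $A_i$ has order $n$ in $B$. There is a unique maximal finite subgroup $\F_i$ of $B(i-1)$ normalized by $A_i$. It is a $2$-group and embeds into $B$.
\end{itemize}

A word $J$ is an \emph{$\F_i$-involution} if in $B(i-1)$ it normalizes $\F_i$, $J^2\in\F_i$ and $J^{-1}A_iJ\in A_i^{-1}\F_i$. The period $A_i$ is called \emph{even} if there is an $\F_i$-involution, and \emph{odd} otherwise. For each even period we fix one such word $J_i$. Let $E_i\le B(i-1)$ be generated by $A_i$, $\F_i$ and all $\F_i$-involutions. Note that $A_1$ is odd and $E_1=\langle A_1\rangle$.

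\begin{itemize}
\item[(I2)] In $B(i-1)$ the element $A_i^{n/2}$ commutes with $\F_i$ and is inverted by every $\F_i$-involution.
\end{itemize}

Thus there is a homomorphism $\eps\colon E_i\to\{\pm1\}$ with $TA_i^{n/2}T^{-1}=A_i^{\eps(T)n/2}$ for $T\in E_i$. It is trivial exactly when $A_i$ is odd. Since $B(i-1)$ is hyperbolic, $\langle A_i\rangle$ has finite index in $E_i$. So the image $\overline E_i$ of $E_i$ in $B$ is finite. We denote the preimage of $E_i$ in $F$ by $\widetilde E_i$.

Diagrams may contain $0$-cells, as in \cite{Ol}. A cell with label $A_j^{\pm n}$ has \emph{rank} $j$, and a vertex from which this label is read is a \emph{phase vertex}.

\begin{itemize}
\item[(I3)] Every spherical diagram over $\{A_j^n\}$ with a cell of positive rank contains a \emph{reducible pair}. This consists of two cells of the same rank $j$ and a simple path joining phase vertices of them, with label $T\in\widetilde E_j$, such that the boundary label of their union is $A_j^{\delta n}TA_j^{-\delta\eps(T)n}T^{-1}$, $\delta=\pm1$.

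\item[(I4)] Every non-trivial element of $B$ is conjugate to $A_j^kT$ with $0<k<n$ and $T\in\F_j$. The number $j$ is unique and is called the \emph{height} of the element. Non-trivial elements of $\F_j$ have height less than $j$. A finite subgroup of $B$ in which the maximal height is $j$ is conjugate into $\overline E_j$.

\item[(I5)] Every finite subgroup of $B$ embeds into a direct product of finite dihedral groups, and $Z(B)=1$.
\end{itemize}

By (I2), for $T\in\widetilde E_i$ we have
$$c_i(T):=TA_i^{n/2}T^{-1}A_i^{-\eps(T)n/2}\in N_{i-1}.$$
If $U$ is a $B$-module, we call a homomorphism $\psi\colon N_i\to U$ \emph{equivariant} if $\psi(grg^{-1})=g\psi(r)$ for all $g\in F$ and $r\in N_i$.

\begin{lemma}\label{ext}
Let $\psi\colon N_{i-1}\to U$ be an equivariant homomorphism, and let $u_i\in U$ satisfy
\begin{equation}\label{cond}
\bigl(1+A_i^{\eps(T)n/2}\bigr)\psi(c_i(T))=Tu_i-\eps(T)u_i\qquad\text{for all }T\in\widetilde E_i.
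\end{equation}
Then $\psi$ extends to an equivariant homomorphism $N_i\to U$ with $\psi(A_i^n)=u_i$.
\end{lemma}

\begin{proof}
Put $u_j=\psi(A_j^n)$ for $j<i$. For all $j\le i$ and $T\in\widetilde E_j$ we have
\begin{equation}\label{pair}
\psi\bigl(TA_j^nT^{-1}A_j^{-\eps(T)n}\bigr)=Tu_j-\eps(T)u_j.
\end{equation}
For $j<i$ this follows from equivariance. For $j=i$ it is \eqref{cond}, because the argument of $\psi$ is freely equal to $c_i(T)\cdot A_i^{\eps(T)n/2}c_i(T)A_i^{-\eps(T)n/2}$. Taking $T=A_j$ we get $A_ju_j=u_j$.

Consider an oriented disc or spherical diagram with a base vertex and with cells of rank at most $i$. To a cell with label $A_j^{\pm n}$ assign the element $\pm gu_j$, where $g\in B$ is the label of a path from the base vertex to a phase vertex of the cell. It depends neither on the path nor on the phase vertex. The sum of these elements is the \emph{weight} of the diagram. Changing the base vertex multiplies the weight by an element of $B$. A disc diagram with cells of rank less than $i$, based on its boundary, has weight $\psi(Y)$, where $Y$ is its boundary label.

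We want to send a product $\prod_k g_kA_{j_k}^{\pm n}g_k^{-1}$, $j_k\le i$, to $\sum_k\pm g_ku_{j_k}$. If the product is trivial in $F$, then van Kampen's construction gives a spherical diagram whose weight is this sum. So it suffices to show that all spherical diagrams have weight $0$.

We use lexicographic induction on the numbers of cells of ranks $i,i-1,\dots,1$. If there is a cell of positive rank, then by (I3) there is a reducible pair of some rank $j$. Its boundary label $Y$ lies in $N_{j-1}$. Moreover, $Y$ is either the inverse of the word in \eqref{pair} or a conjugate of that word by $A_j^{\pm n}$. Hence, with the base vertex at the beginning of $Y$, the pair has weight $\psi(Y)$. Replace the pair by a disc diagram with boundary label $Y$ and cells of rank less than $j$. This does not change the weight, and the induction hypothesis applies to the new diagram.
\end{proof}

\begin{lemma}\label{basis}
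The group $N/[F,N]$ is the direct sum of the infinite cyclic groups generated by $A_i^n$ for the odd periods $A_i$ and of the groups of order $2$ generated by $z_i=[J_i,A_i^{n/2}]$ for the even periods $A_i$.
\end{lemma}

\begin{proof}
We have $z_i=c_i(J_i)A_i^{-n}$ and $c_i(J_i)\in N_{i-1}$. By induction on $i$ the listed elements generate $N/[F,N]$. In $F/[F,N]$ the element $z_i$ is central, so $z_i^2=[J_i,A_i^n]=1$.

Let $U=\bigoplus_i\langle e_i\rangle$ be the trivial $B$-module in which $e_i$ has infinite order if $A_i$ is odd and order $2$ if $A_i$ is even. It remains to construct an equivariant homomorphism $\psi\colon N\to U$ which sends the $i$-th listed element to $e_i$.

Suppose that $\psi$ is defined on $N_{i-1}$, and put $f(T)=\psi(c_i(T))$ for $T\in\widetilde E_i$. If $\eps(T')=1$, then $c_i(TT')=Tc_i(T')T^{-1}c_i(T)$, whence
$$f(TT')=f(T)+f(T').$$
In particular, $f$ is a homomorphism on the kernel of $\eps$ in $\widetilde E_i$. It vanishes on the subgroup $\langle A_i\rangle N_{i-1}$, which has finite index. So its values on this kernel have finite order, and therefore $2f(T')=0$ whenever $\eps(T')=1$.

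Condition \eqref{cond} now reads $2f(T)=(1-\eps(T))u_i$. If $A_i$ is odd, it holds for $u_i=e_i$. If $A_i$ is even, it holds for $u_i=f(J_i)-e_i$. Indeed, any $T$ with $\eps(T)=-1$ equals $J_iT'$ with $\eps(T')=1$, and then $2f(T)=2f(J_i)=2u_i$. By Lemma~\ref{ext} the map $\psi$ extends to $N_i$. In the even case $\psi(z_i)=f(J_i)-u_i=e_i$, as required.
\end{proof}

We still have to show that there are infinitely many periods of each kind. For this we compare $B$ with $Q=B(m,n/2)$. Let $\pi\colon B\to Q$ be the natural epimorphism.

\begin{lemma}\label{classes}
The group $Q$ has infinitely many conjugacy classes.
\end{lemma}

\begin{proof}
Put $R=F^{n/4}$. The group $F/R$ is infinite by \cite{Ly}, since $n/4\ge8000$ is divisible by $16$. The group $F/R^2$ is a quotient of $Q$. Its normal subgroup $R/R^2$ is the group of $1$-cycles modulo $2$ in the Cayley graph of $F/R$, and conjugation acts on these cycles by translations. So the number of edges of a cycle is a conjugacy invariant. It is unbounded on sums of disjoint translates of the loop with label $a_1^{n/4}$.
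\end{proof}

\begin{lemma}\label{cent}
If $s\in B$ is an involution of height $j$, then $\pi(s)=1$ and the image $\pi(C_B(s))$ of its centralizer is conjugate into $\pi(\overline E_j)$.
\end{lemma}

\begin{proof}
We may assume that $s$ is represented by the word $S=A_j^kT$, where $0<k<n$ and $T\in\F_j$. From $s^2=1$ we get $A_j^{2k}\in\F_j$ in $B$. Comparing heights, we see that $k=n/2$. By (I2) it follows that $T^2=1$ in $B$, and by (I1) also in $B(j-1)$. Induction on the height gives $\pi(T)=1$, so $\pi(s)=1$. We also obtain $S^2\in A_j^nN_{j-1}$.

Let $U_i$ be the permutation module over $\Z/2\Z$ on the set $Q/\pi(\overline E_i)$, and let $u_i\in U_i$ be the trivial coset. Put $U=\bigoplus U_i$. Both sides of \eqref{cond} vanish in $U$, because $A_i^{n/2}$ acts trivially and $\widetilde E_i$ fixes $u_i$. By Lemma~\ref{ext} there is an equivariant homomorphism $\psi\colon N\to U$ with $\psi(A_i^n)=u_i$ for all $i$. Since $\psi(N_{j-1})\subset U_1\oplus\dots\oplus U_{j-1}$, the component of $\psi(S^2)$ in $U_j$ equals $u_j$.

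Let $g\in F$ represent an element of $C_B(s)$. Then $gSg^{-1}=rS$ for some $r\in N$. As $S$ acts trivially on $U$, we have
$$g\psi(S^2)=\psi(r\cdot SrS^{-1}\cdot S^2)=2\psi(r)+\psi(S^2)=\psi(S^2).$$
Hence $gu_j=u_j$, which means that the image of $g$ in $Q$ lies in $\pi(\overline E_j)$.
\end{proof}

\begin{lemma}\label{odd}
There are infinitely many odd periods.
\end{lemma}

\begin{proof}
We show by induction on $i$ that $\pi(\overline E_i)$ is conjugate into $\langle\pi(A_k)\rangle$ for some odd period $A_k$. If $\F_i=1$ and $A_i$ is odd, then $E_i=\langle A_i\rangle$. If $\F_i=1$ and $A_i$ is even, then $E_i$ is generated by involutions, because $A_i=J_i\cdot J_iA_i$. In this case $\pi(\overline E_i)=1$ by Lemma~\ref{cent}.

Let $\F_i\ne1$. By (I5) the finite group $\overline E_i$ has a normal subgroup of odd order whose index is a power of $2$. This subgroup centralizes the normal $2$-subgroup $\F_i$. So $\overline E_i$ acts on $\F_i$ through a $2$-group and therefore centralizes an involution $s\in\F_i$. The height $j$ of $s$ is less than $i$. By Lemma~\ref{cent} the group $\pi(\overline E_i)$ is conjugate into $\pi(\overline E_j)$, and the induction hypothesis applies.

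By (I4) it follows that every element of $Q$ is conjugate to a power of an odd period. It remains to apply Lemma~\ref{classes}.
\end{proof}

\begin{lemma}\label{even}
There are infinitely many even periods.
\end{lemma}

\begin{proof}
The involution $s=A_1^{n/2}$ has height $1$. For $g\in B$ the dihedral group $\langle s,gsg^{-1}\rangle$ is finite. Let $j$ be the maximal height of its elements, and conjugate this group into $\overline E_j$. Suppose that $j>1$ and $A_j$ is odd. Then $\overline E_j=\langle A_j\rangle\F_j$, and all elements of $\overline E_j\setminus\F_j$ have height $j$. So both generators lie in $\F_j$, and the group has no elements of height $j$, a contradiction. Hence $j=1$ or $A_j$ is even.

If there were only finitely many even periods, the pairs $(s,gsg^{-1})$ would thus fall into finitely many classes under simultaneous conjugation. Then $B$ would be a finite union of double cosets $C_B(s)\,g\,C_B(s)$. By Lemma~\ref{cent} the group $\pi(C_B(s))$ is finite. So $Q$ would be finite, contrary to Lemma~\ref{classes}.
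\end{proof}

Theorem~\ref{t3} follows from Lemmas~\ref{basis}, \ref{odd} and~\ref{even}.

\section{The proof of Theorem \ref{t1}}

If $n\ge2^{48}$ and $2^9\mid n$, put $k=n$. Otherwise let $k$ be the largest odd divisor of $n$. In the second case $k\ge557$, either by hypothesis or because $k\ge2^{48}/2^8$. Put $q=n/k$ and $R=F^k$. By Theorem~\ref{t2} or Theorem~\ref{t3} there is an epimorphism
$$\varphi\colon R\to\Lambda=\Z^{(\omega)}$$
which vanishes on $[F,R]$. The group $R$ is generated by the elements $w^k$, $w\in F$, and $F^n$ is generated by their $q$-th powers. Hence $\varphi(F^n)=q\Lambda\simeq\Z^{(\omega)}$. Choose an epimorphism $\theta\colon q\Lambda\to\D$ and put
$$K=\{r\in F^n\mid\theta\varphi(r)=0\},\qquad A_\D=F/K.$$
Since $[F,F^n]\le K\le F^n$, the subgroup $K$ is normal in $F$. The subgroup $(A_\D)^n=F^n/K$ is central in $A_\D$, and $\theta\varphi$ identifies it with $\D$. The quotient by it is $B(m,n)$. This proves items 1--3.

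Let $C$ be the preimage of $Z(B(m,n))$ in $F$. We claim that
\begin{equation}\label{C}
C\le R\qquad\text{and}\qquad\varphi(C)=q\Lambda.
\end{equation}
If $k=n$, then $C=F^n$ by Theorem~\ref{t2} or by (I5), and \eqref{C} holds. Let $k<n$, so that $k$ is odd, and put $L=[R,R]R^q$. Then $F^n\le L$ and $\varphi(L)=q\Lambda$. The centre of $F/L$ lies in $R/L$, because $Z(B(m,k))=1$. By \eqref{relmod} the group $R/L$ is a permutation module over $\Z/q\Z$, and all orbits of basis elements are infinite since $B(m,k)$ is infinite. Such a module has no non-zero fixed elements. So $F/L$ is a quotient of $B(m,n)$ with trivial centre. Therefore $C\le L$, and \eqref{C} follows.

By \eqref{C} we have $[F,C]\le F^n\cap\ker\varphi\le K$. Thus $C/K$ is central in $A_\D$. It also contains the centre, which maps into $Z(B(m,n))$. By \eqref{C} again, $\theta\varphi$ is defined on $C$ and induces a retraction of $C/K$ onto $F^n/K=\D$. Hence
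$$Z(A_\D)=C/K\simeq\D\times Z(B(m,n)).$$
In the two cases listed in item~4 we have $k=n$, and the second factor is trivial. This proves item~4.

Finally, let $0\ne d\in\D$. Write $q\Lambda=\Lambda_1\oplus\Lambda_2$ with both summands free of infinite rank, and fix an epimorphism $\Lambda_1\to\D$. Extend it to $\theta$ by sending each basis element of $\Lambda_2$ to $0$ or to $d$. Different choices give different subgroups $K$, so there are continuum many of them. There are only countably many homomorphisms from $F$ to a given countable group. Therefore the groups $F/K$ fall into continuum many isomorphism classes. Theorem~\ref{t1} is proved.

\medskip
\textbf{Remark 3.} For every $n$ in Theorem~\ref{t1} one can obtain $Z(A)=A^n=\D$ exactly, if $B(m,n)$ is replaced by its quotient by the hypercentre. Let $C_\infty$ be the preimage of the hypercentre in $F$. It equals $F^n$ if $k=n$. If $k<n$, it lies in $L$, because $F/L$ has trivial centre. So \eqref{C} holds for $C_\infty$, and the quotient $A$ of $F$ by the kernel of $\theta\varphi\colon C_\infty\to\D$ has the required properties. The group $A/\D=F/C_\infty$ is infinite, since it maps onto $B(m,k)$.

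\end{document}
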